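# Many-electron jumps of every order speed up energy relaxation in the Coulomb glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The role of simultaneous jumps of many electrons in the Coulomb glass is studied analytically. The phonon-assisted amplitude of an $n$-electron jump is found in closed form, as a sum over spanning trees, for every $n$ and any interaction strength. The energy relaxation after a small temperature step is then studied in the two-dimensional lattice model with unscreened interaction. It is proved for every $n$ that admitting jumps of $n+1$ electrons lowers the time-averaged excess energy by an amount of the order of the linear specific heat. The bound is uniform in the sample size and holds up to times exponentially long in $1/T$. At most temperatures it implies an exponentially large speed-up.

## I. Introduction

Localized electrons move by phonon-assisted hopping [1], and at low temperature their Coulomb repulsion makes this motion glassy [2]. The usual theory moves one electron at a time. Pollak [3] argued that simultaneous jumps of several electrons are essential, and studies of the low-energy configurations of small samples supported this view [4]. Tsigankov and Efros [5] found instead that two-electron jumps carry a small part of the current, and that this part decreases on cooling.

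Bergli, Somoza and Ortuño [6] turned to energy relaxation. They calculated the two-electron rate and proposed an empirical prefactor for more electrons. Their simulations showed that two-electron jumps accelerate relaxation at low temperature. Three-electron jumps had little effect in their 500-site samples, although they expected a larger one in larger systems.

Related evidence comes from numerical studies of the specific heat [7,8]. Burin *et al.* [9] proposed chessboard clusters with two nearly degenerate states as slow many-electron fluctuators, and estimated their density without controlling the response of the surrounding glass. Rigorous results on states stable against many-spin flips exist for short-range spin glasses [10]. Recent work on Coulomb-glass relaxation uses one-electron mean-field theory [11].

Three questions remain. What is the $n$-electron amplitude? Does the advantage of many-electron jumps survive in an arbitrarily large sample? Is there an order beyond which more electrons no longer help?

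We answer the first question in Sec. II. The model is defined in Sec. III. In Sec. IV we prove, in linear response, that the advantage survives and that there is no such order. The limits of the result are discussed in Sec. V.

## II. Many-electron transition rates

Consider $n$ hops on $2n$ distinct sites, where hop $k$ goes from $i_k$ to $f_k$ with tunneling amplitude $t_k$. Let $\nu_k\in\{0,1\}$ record whether hop $k$ has been made, and let $\sigma_k^\pm$ make and undo it. With the other electrons fixed, the Hamiltonian is the classical energy plus $\sum_k t_k(\sigma_k^++\sigma_k^-)$. The classical energy after a set $S$ of hops is

$$E(S)=\sum_{k\in S}\omega_k+\sum_{k<l\in S}J_{kl},\qquad J_{kl}=V_{i_ki_l}+V_{f_kf_l}-V_{i_kf_l}-V_{f_ki_l},$$

where $\omega_k$ is the energy of hop $k$ alone and $V_{ij}$ is the Coulomb energy. We assume that the $E(S)$ are distinct, which holds almost surely for continuous disorder. The eigenstates $|S\rangle$ are then analytic in the $t_k$ near zero.

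A phonon couples to $\sum_k u_k\nu_k$, where $u_k=e^{-i\mathbf{q}\cdot\mathbf r_{f_k}}-e^{-i\mathbf q\cdot\mathbf r_{i_k}}$. We want the leading term $M$, proportional to $t_1\cdots t_n$, of the matrix element of this operator between $|\emptyset\rangle$ and $|\{1,\dots,n\}\rangle$. Other pairings of the initial and final sites add terms of the same form, with their fermionic signs.

### A. A recursion for the amplitude

Write $t_B=\prod_{j\in B}t_j$. For disjoint sets $P,B$ and $k\in B$, define

- $X_k(B|P)$ as the coefficient of $t_B$ in $\langle P\cup B|\nu_k|P\rangle$;
- $Y_k(B|P)$ as the coefficient of $t_{B\setminus k}$ in $\langle P\cup B|\sigma_k^+|P\rangle$.

When $t_j=0$, the number $\nu_j$ is conserved. So if an operator commutes with $\nu_j$, its matrix element between states that differ in hop $j$ is divisible by $t_j$.

Take the matrix element of $[H,\nu_k]=t_k(\sigma_k^--\sigma_k^+)$. The element of $\sigma_k^-$ vanishes at $t_k=0$, so

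$$[E(P\cup B)-E(P)]\,X_k(B|P)=-Y_k(B|P).\tag{1}$$

Next set $t_j=0$ for all $j\notin B\setminus k$. Then $[H,\sigma_k^+]=(\omega_k+\sum_{l\ne k}J_{kl}\nu_l)\sigma_k^+$. Insert the states $|P\cup B'\rangle$, with $k\in B'\subseteq B$, between the two factors. By divisibility, only the leading coefficient of each factor contributes.

The term $B'=B$ gives $[E(P\cup B)-E(P\cup B\setminus k)]Y_k(B|P)$. For $B'\neq B$, only $l\in B\setminus B'$ contributes, because for any other $l$ the leading coefficient can be evaluated at $t_l=0$. Hence, for $|B|>1$,

$$[E(P\cup B\setminus k)-E(P)]\,Y_k(B|P)=\sum_{k\in B'\subsetneq B}\ \sum_{l\in B\setminus B'}J_{kl}\,X_l(B\setminus B'|P\cup B')\,Y_k(B'|P),\tag{2}$$

and $Y_k(\{k\}|P)=1$.

### B. Any number of electrons

An *ordered tree* is a tree on $\{1,\dots,n\}$ with a root $r$ and an ordering of the children of each vertex. List its vertices depth first, parents before children. Let $v'$ be the parent of $v$, and let $P_v$ be the set of vertices listed before $v$. Let $Q_v$ consist of $P_v$, $v$ and the descendants of $v$.

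**Theorem 1.** *For every $n$ and arbitrary $J_{kl}$,*

$$M=(-1)^n t_1\cdots t_n\sum_{\text{ordered trees}}u_r\prod_v\frac1{E(Q_v)-E(P_v)}\prod_{v\ne r}\frac{J_{vv'}}{E(Q_v\setminus v')-E(P_{v'})}.\tag{3}$$

*Proof.* Equation (1) supplies the sign and the first denominator at each vertex. Equation (2) detaches the subtree $B\setminus B'$ of the last child $l$ of $k$, and supplies the factor for the edge $lk$. Iteration produces each ordered tree once. ∎

For $n=2$ this is the amplitude of Ref. [6]. As a check for $n=3$, take $\omega_k=J_{12}=J_{23}=1$ and $J_{13}=0$. Equation (3) and direct perturbation theory both give $M=-t_1t_2t_3(u_1+6u_2+u_3)/120$.

For weak interaction, let $\Omega_v$ be the sum of the $\omega_k$ over $v$ and its descendants. Summing $\prod_j(\Omega_{c_1}+\dots+\Omega_{c_j})^{-1}$ over the orderings of the children $c_j$ gives $\prod_j\Omega_{c_j}^{-1}$. To leading order in $J$, therefore,

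$$M=(-1)^nt_1\cdots t_n\sum_{\text{rooted trees}}\frac{u_r}{\Omega_r}\prod_{v\neq r}\frac{J_{vv'}}{\Omega_v^2}.$$

Independence of noninteracting groups is a known feature of such expansions (see, for example, Ref. [12]). Equation (3) displays it term by term. It also confirms the picture of Ref. [6], in which the phonon drives one hop and dipolar couplings drive the rest. For $n\ge4$, however, not every product of $n-1$ couplings occurs. For example, $J_{12}J_{23}J_{13}$ is absent for $n=4$.

## III. Model

We take an $L\times L$ square lattice with $N=L^2$ sites and open boundaries. The charges are $s_i=n_i-\frac12=\pm\frac12$, and

$$H=\sum_i\phi_is_i+\sum_{i<j}\frac{s_is_j}{r_{ij}}.$$

The $\phi_i$ are independent. Each is the sum of a variable uniform on $[-W/2,W/2]$ and an independent centered Gaussian of width $\eta$. Both $W\geq0$ and $\eta>0$ are arbitrary, so this includes the usual box distribution with arbitrarily slight rounding. The density of $\phi_i$ is continuous and positive, and we call its maximum $g_0$.

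We write $\mathbb E$ for the disorder average. The Gibbs distribution $\pi\propto e^{-H/T}$ is taken over all configurations, which gives half filling on average. Thermal averages are written $\langle\cdot\rangle$.

A jump of order $m$ empties $m$ sites and fills $m$ others. Its rate is

$$\Gamma(s\to s')=w(s,s')\min\big(1,e^{-[H(s')-H(s)]/T}\big).$$

We make three assumptions on the prefactor.

1. It is symmetric, translation invariant, and depends only on which sites are emptied and filled.
2. For each $m$, its sum over the order-$m$ jumps out of a given configuration that change a given site is bounded, uniformly in $L$.
3. It is positive if, for some pairing of the sites, the nonzero $J_{kl}$ connect all the hops.

The prefactors of Ref. [6] for one, two and three electrons have these properties. So does their extension suggested by Eq. (3),

$$w\propto\sum_{\text{pairings}}e^{-2\sum_k r_k/a}\sum_{\text{trees}}\ \prod_{\text{edges}}J_{kl}^2,$$

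where $r_k$ is the length of hop $k$ and $a$ is the localization radius. To check property 2, note that $|J_{kl}|\le C(1+r_k)^3(1+r_l)^3(1+r_{i_ki_l})^{-3}$, and sum over each tree from the leaves inward.

The *$n$-electron dynamics* uses all jumps of order at most $n$, of any length. Its generator and Dirichlet form are

$$(\mathcal L_nf)(s)=\sum_{s'}\Gamma(s\to s')[f(s)-f(s')],$$

$$\mathcal E_n(f)=\langle f\mathcal L_nf\rangle=\sum_{\{s,s'\}}w(s,s')\min[\pi(s),\pi(s')]\,[f(s)-f(s')]^2.$$

The sample starts in equilibrium at $T+\delta T$ and evolves at $T$. To first order in $\delta T$, its excess energy per site is $e_n(t)\,\delta T$, where

$$e_n(t)=\frac{\mathbb E\langle\delta H\,e^{-t\mathcal L_n}\delta H\rangle}{NT^2},\qquad\delta H=H-\langle H\rangle.$$

The initial value $c(T)=e_n(0)$ is the equilibrium specific heat. We also use the time average

$$\bar e_n(t)=\int_0^\infty e^{-x}e_n(xt)\,dx=\frac{\mathbb E\langle\delta H(1+t\mathcal L_n)^{-1}\delta H\rangle}{NT^2}.$$

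## IV. Results on energy relaxation

**Theorem 2.** *For every $n\ge1$ there are positive constants $\kappa,b,t_0,T_0,L_0$, depending only on $n,W,\eta$ and $w$, such that*

$$\bar e_{n+1}(t)\le\bar e_n(t)-\kappa T\tag{4}$$

*for all $L\ge L_0$, $T\le T_0$ and $t_0\le t\le e^{b/4T}$.*

**Corollary.** *Under the same conditions, for every $K\ge1$,*

$$e_{n+1}(t)\le e_n(Kt)-\kappa T/2\tag{5}$$

*for all $t$ in this window outside a set of measure $\int dt/t\le2(\gamma+\ln K)\,c(T)/(\kappa T)$, where $\gamma$ is Euler's constant. Moreover,*

$$\int_0^T\frac{c(T')}{T'}\,dT'\le\frac{\pi^2}{3}g_0T.\tag{6}$$

By Eq. (6), $c(T)\le\lambda T$ except on a fraction at most $\pi^2g_0/3\lambda$ of the temperatures in any interval starting at zero. At the remaining temperatures, the gain in Eq. (4) is at least the fixed fraction $\kappa/\lambda$ of the initial excess energy.

At those temperatures we may also take $K=\exp(\kappa b/16\lambda T)$. Equation (5) then holds on at least half of the logarithmic window, asymptotically as $T\to0$. There the $(n+1)$-electron dynamics is ahead even when the $n$-electron dynamics is given exponentially more time.

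The proof uses rings of $2m$ sites, with $m=n+1$, which are a variant of the clusters of Ref. [9]. We first show that such rings are thermally active with density proportional to $T$ in the interacting system. We then show that the heat they release cannot be cancelled by the rest of the sample. The letter $C$ denotes constants independent of $L,T,t$ and of the length $\ell$ introduced below.

### A. A ring without dipole moment

**Lemma 1.** *For each $m\ge2$ there is a set $R$ of $2m$ lattice sites, with signs $\zeta_i$, such that $\sum_i\zeta_i=0$ and $\sum_i\zeta_i\mathbf r_i=0$. The Coulomb energy $H_R$ of these sites is minimized only by $A=\zeta/2$ and $B=-\zeta/2$.*

*Proof.* Start with a regular $2m$-gon of unit radius and alternating signs. Its charge and dipole moment vanish. The matrix $1/r_{ij}$, with zero diagonal, is circulant and has eigenvalues

$$\lambda_k=\lambda_{2m-k}=\sum_{j=1}^{2m-1}\frac{\cos(\pi jk/m)}{2\sin(\pi j/2m)}.$$

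For $0\le k<m$,

$$\lambda_k-\lambda_{k+1}=\sum_{j=1}^{2m-1}\sin\frac{\pi j(2k+1)}{2m}=\cot\frac{\pi(2k+1)}{4m}>0.$$

The alternating vector therefore spans the lowest eigenspace. All configurations have the same norm, so $A$ and $B$ are the only minimizers.

Now dilate the polygon and round its vertices to lattice sites. The dipole moment becomes an integer vector of size $O(m)$, which we cancel by moving one site. After rescaling, the shape tends to the regular polygon as the dilation grows. The strict inequalities therefore persist. ∎

We define $b$ so that every other ring state lies at least $6b$ above $A$ and $B$. One site of the ring is marked and called site 1.

The jump $A\leftrightarrow B$ has order $m$, and its prefactor $w_*$ is positive. Otherwise, by assumption 3, its hops would split into two noninteracting groups. The two states reached by moving one group would then have total energy $H_R(A)+H_R(B)$, contradicting Lemma 1.

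### B. Rings in equilibrium

We first bound the potential $U_i=\sum_{j\ne i}s_j/r_{ij}$.

**Lemma 2.** *For $T\le1$, $\sum_i\mathbb E\langle|U_i|\rangle\le CN$.*

*Proof.* Following Onsager [13], spread each charge over a sphere of radius $\frac12$ in three-dimensional space. Positivity of the electrostatic energy gives $\sum_is_iU_i\ge-N/2$.

Let $\epsilon_i=\phi_i+U_i$. Conditioning on the other sites gives

$$-2\langle s_i\epsilon_i\rangle=\langle\epsilon_i\tanh(\epsilon_i/2T)\rangle\ge\langle|\epsilon_i|\rangle-T.$$

Summing, $\sum_i\langle|\epsilon_i|\rangle\le N(T+1)+\sum_i|\phi_i|$. The claim follows from $|U_i|\le|\epsilon_i|+|\phi_i|$. ∎

Pack the sample with disjoint translates of the tile $D=\{-3\ell+1,\dots,3\ell\}^2$. Each tile carries a copy of the ring, with $R\subset[-\ell,\ell]^2$. We call $D\setminus R$ the *shield* and denote the rest of the sample by $O$.

For $L\ge6\ell$ there are at least $N/4|D|$ tiles. By Lemma 2, at least half of them satisfy $\sum_{i\in D}\mathbb E\langle|U_i|\rangle\le C\ell^2$. We call these tiles *regular*.

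**Lemma 3.** *There are $\ell$ and $p,\rho,T_0>0$ with the following property. For $T\le T_0$ and each regular tile, there is a shield state $\sigma$ and an event of probability at least $p$ for the site energies other than $\phi_1$. On this event there is an interval $I$ of length $2T$, on which the density of $\phi_1$ is at least $\rho$, such that for $\phi_1\in I$:*

*(a) the tile is in a state other than $(\sigma,A)$ and $(\sigma,B)$ with probability at most $2^{|D|}e^{-b/T}$;*

*(b) each of these two states has probability at least $1/5$;*

*(c) the distributions $\pi_A,\pi_B$ of the configuration in $O$, conditioned on these states, satisfy $\sum_{s_O}\min(\pi_A,\pi_B)\ge1/2$.*

*Proof.* Let $F(y)$ and $\pi_y$ be the free energy and Gibbs distribution of $O$ alone, with site energies $y$. The function $F$ is concave, and $|F(y)-F(y')|\le\frac12\|y-y'\|_1$.

For real charges $q$ on $D$, let $Vq$ be their potential on $O$, and put $\Psi(q)=F(\phi_O+Vq)$. A tile state has probability proportional to $e^{-G/T}$, where

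$$G(s_D)=H_D(s_D)+\Psi(s_D)$$

and $H_D$ is the energy of the tile alone.

*Step 1: the range of $\Psi$.* Let $Y$ be the maximum minus the minimum of $\Psi$ on the cube $[-\frac12,\frac12]^D$. Let $F_{\rm tot}$ be the free energy of the whole sample, and put $h=\max|H_D|\le\frac12\sum_D|\phi_i|+C\ell^3$.

Since $e^{-F_{\rm tot}/T}=\sum e^{-G/T}$, we have $\Psi\ge F_{\rm tot}-h$ at the vertices of the cube. By concavity this holds on the whole cube.

For the upper bound, apply Jensen's inequality to the identity

$$e^{-\Psi(q)/T}=2^{-|D|}e^{-F_{\rm tot}/T}\big\langle e^{[H_D+s_O\cdot V(s_D-q)]/T}\big\rangle.$$

The potential created by $O$ at $i\in D$ differs from $U_i$ by at most $C\ell$. Hence

$$\Psi(q)\le F_{\rm tot}+T|D|\ln2+h+\sum_{i\in D}\big(\langle|U_i|\rangle+C\ell\big).$$

For a regular tile, it follows that $\mathbb EY\le C\ell^3$.

*Step 2: weak polarization.* Put fictitious charges $z_i$ on the ring sites, with $|z_i|\le Z=\lfloor\ell^2/m\rfloor$. Spread each of them uniformly over the square of $(2\ell+1)^2$ sites centered on it. The spread distribution lies in the cube of Step 1.

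Spreading preserves charge and dipole moment. For a unit charge it therefore changes the potential at $j\in O$ by at most $C\ell^2/|\mathbf r_j|^3$, and the sum of this over $O$ is at most $C\ell$. So the range of $\Psi$ on the box $[-Z,Z]^R$ is at most $Y'=Y+C\ell^3$.

Let $\mathbf 1_i$ be a unit charge at $i$, and define

$$d_i(z)=2\Psi(z)-\Psi(z+m\mathbf 1_i)-\Psi(z-m\mathbf 1_i)\ge0.$$

Take $\ell$ so large that $Z\ge4m$. By concavity, the slope of $\Psi$ along a coordinate line is at most $4Y'/Z$ in magnitude for $|z_i|\le3Z/4$. The sum of $d_i$ over the integers $|z_i|\le Z/2$ telescopes, and is at most $8m^2Y'/Z$.

The average of $d_i$ over the integer points of $[-Z/2,Z/2]^R$ is thus at most $8m^2Y'/Z^2$. Consequently there is a nonrandom integer point $z$ with

$$\mathbb E\sum_id_i(z)\le C\ell^3/Z^2\le C/\ell.\tag{7}$$

For charges $s$ on the ring, define the polarization energy

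$$\Pi_y(s)=F(y)+\nabla F(y)\cdot Vs-F(y+Vs).$$

It is convex and nonnegative. At $y=\phi_O+Vz$ we have $\Pi_y(m\mathbf 1_i)+\Pi_y(-m\mathbf 1_i)=d_i(z)$. Every ring state is a convex combination of the vectors $\pm m\mathbf 1_i$, so $\Pi_y(s)\le\sum_id_i(z)$ for all ring states.

*Step 3: overlap.* We integrate over one site energy at a time, in the spirit of Aizenman and Wehr [14]. Shifting $y_j$ by $x$ moves $\pi_y$, in total variation distance, by the change of the mean occupation of site $j$. This occupation is a Fermi function of $\phi_j$, so the average of its change is at most $g_0|x|$.

Applying this to each site in turn, with $y=\phi_O+Vz$, gives

$$\mathbb E\|\pi_{y+VA}-\pi_{y+VB}\|_{\rm TV}\le g_0\|V\zeta\|_1\le C/\ell.\tag{8}$$

The last inequality uses Lemma 1, by which $V\zeta$ decays as $r^{-3}$.

Let $\mathcal A$ be the set of $y$ for which $\Pi_y\le b$ on all ring states and the distance in Eq. (8) is at most $1/2$. By Eqs. (7) and (8) and Markov's inequality, we can fix $\ell$ so that

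$$\mathrm{Prob}(\phi_O+Vz\in\mathcal A)\ge1/2.$$

*Step 4: replacing the fictitious charges.* The total charge of $z$ is an integer of magnitude at most $\ell^2$. The shield has an even number $36\ell^2-2m$ of sites, so some shield state $\sigma$ has the same total charge. The potential $k=V(z-\sigma)$ then decays as $r^{-2}$, and $\|k\|_2$ is bounded in terms of $\ell$ and $m$ alone.

Apply the Cauchy–Schwarz inequality to the density ratio of the shifted and unshifted Gaussian parts of the disorder. Averaging over the uniform parts gives

$$\mathrm{Prob}(\phi_O+V\sigma\in\mathcal A)\ge e^{-\|k\|_2^2/\eta^2}\,\mathrm{Prob}(\phi_O+Vz\in\mathcal A)^2\ge2p_0,$$

with $p_0>0$ independent of $L$, $T$ and the tile.

By Step 1 and Markov's inequality, there is a constant $Y_0$ such that, with probability at least $p_0$, both of the following hold:

- $y=\phi_O+V\sigma$ belongs to $\mathcal A$;
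- $G(s_D)-\phi_D\cdot s_D$ varies by at most $Y_0$ over the tile states.

This event involves only $\phi_O$, and it implies (c).

*Step 5: the energies inside the tile.* On the shield, require $-2\sigma_i\phi_i\ge Y_0+b$. Any change of the shield then raises $G$ by at least $b$. With the shield in state $\sigma$,

$$G(\sigma,s)=\text{const}+\sum_{i\in R}\psi_is_i+H_R(s)-\Pi_y(s),\qquad\psi_i=\phi_i+v_i.$$

Here $v_i$ depends only on $\phi_O$. Comparing two ring states that differ at $i$ shows that $|v_i|\le Y_0+C$.

Require $|\psi_i|\le b/2m$ for $i\neq1$. All these requirements hold with a probability $p>0$ independent of $L$ and $T$.

Let $I$ be the set of $\phi_1$ for which $|G(\sigma,A)-G(\sigma,B)|\le T$. It is an interval of length $2T$. For $T\le b$ we have $|\psi_1|\le3b$ on $I$. So $I$ lies in a fixed bounded set, on which the density is at least some $\rho>0$.

Since $\sum_i|\psi_i|\le4b$, every other ring state has $G(\sigma,s)\ge G(\sigma,A)+6b-4b-b$. This proves (a). For small $T$ the bound in (a) is below $1/4$, and each of the two states has probability at least $\frac34/(1+e)>\frac15$. This proves (b). ∎

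### C. Heat released by the rings

We now prove Theorem 2. For a generator $\mathcal L$ with Dirichlet form $\mathcal E$, put

$$Q[\mathcal L]=\min_f\big\{\langle(H-f)^2\rangle+t\,\mathcal E(f)\big\}.$$

The minimizer is $f=(1+t\mathcal L)^{-1}H$. Substituting it gives $\bar e_n(t)=c(T)-\mathbb EQ[\mathcal L_n]/NT^2$.

Let $\mathcal L$ be the $n$-electron dynamics together with the jump $A\leftrightarrow B$ of every ring, the latter with prefactor $\vartheta/t$. Here $\vartheta$ is a small number fixed below, and $t\ge t_0=\vartheta/w_*$. Then

$$\mathcal E=\mathcal E_n+\frac\vartheta t\sum_D\mathcal K_D\le\mathcal E_{n+1},$$

where $\mathcal K_D$ is the Dirichlet form of the ring jump in tile $D$ with unit prefactor. With $f=(1+t\mathcal L)^{-1}H$,

$$Q[\mathcal L_{n+1}]\ge Q[\mathcal L]\ge Q[\mathcal L_n]+\vartheta\sum_D\mathcal K_D(f).\tag{9}$$

We need a lower bound on the last sum. The function $f$ depends on the whole sample and cannot be calculated. We therefore compare two samples that differ in a single site energy.

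Fix a regular tile, and suppose that the event of Lemma 3 holds. Take $\phi_1$ in the lower half of $I$, and use primes for the sample with $\phi_1$ replaced by $\phi_1+T$. Then $H'=H+Ts_1$, and $\pi'/\pi$ lies between $e^{-1}$ and $e$. The rates differ only for jumps that change $s_1$, and then by at most a factor $e$.

The function $g=f'-f-Ts_1$ satisfies

$$(1+t\mathcal L')g=t(\mathcal L-\mathcal L')f-tT\mathcal L's_1.$$

The operator $(1+t\mathcal L')^{-1}$ is a Markov operator that preserves $\pi'$, so it contracts the $L^1(\pi')$ norm. Therefore

$$\langle|g|\rangle'\le Ct\sum_{s\to s':\,s_1'\ne s_1}\pi(s)\,\Gamma(s\to s')\,\big(|f(s)-f(s')|+T\big),\tag{10}$$

where $C$ is an absolute constant and $s'$ denotes the configuration after the jump.

Two kinds of jumps enter this sum.

- The ring jump has total flux $\sum\pi\Gamma\le\vartheta/t$.
- A jump of order at most $n$ changes fewer than $2m$ sites, so it cannot connect $(\sigma,A)$ with $(\sigma,B)$. If it changes $s_1$, one of its ends has the tile in some other state. By (a), detailed balance and assumption 2, such jumps have total flux at most $\varepsilon=C2^{|D|}e^{-b/T}$.

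Let $\mathcal E_n^D$ be the part of $\mathcal E_n$ due to jumps that change $s_1$. The Cauchy–Schwarz inequality turns Eq. (10) into

$$\langle|g|\rangle'\le C\Big[\vartheta\sqrt{\mathcal K_D(f)}+t\sqrt{\varepsilon\,\mathcal E_n^D(f)}+(\vartheta+t\varepsilon)T\Big].\tag{11}$$

Now put $\mu=\min(\pi_A,\pi_B)$, which does not depend on $\phi_1$, and define the linear functional

$$\Delta(f)=\sum_{s_O}\mu(s_O)\,\big[f(\sigma,A,s_O)-f(\sigma,B,s_O)\big].$$

By (b), $\mu(s_O)\le5\pi(\sigma,A,s_O)$. The same bound holds with $B$ in place of $A$, and for $\pi'$. Together with (c), this gives

$$|\Delta(s_1)|\ge\tfrac12,\qquad\Delta(f)^2\le5\mathcal K_D(f),\qquad\Delta(f')^2\le5\mathcal K_D'(f'),\qquad|\Delta(g)|\le5\langle|g|\rangle'.$$

Since $Ts_1=f'-f-g$, we have $T/2\le|\Delta(f')|+|\Delta(f)|+|\Delta(g)|$.

Choose $\vartheta$ and then $T_0$ so small that, for $t\le e^{b/4T}$, the last term of Eq. (11) contributes at most $T/4$ to $|\Delta(g)|$. Then

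$$T^2\le C\big[\mathcal K_D(f)+\mathcal K_D'(f')+t^2\varepsilon\,\mathcal E_n^D(f)\big].$$

Integrate this inequality over $\phi_1$ in the lower half of $I$. The primed term supplies the upper half. Then average over the other site energies and sum over the regular tiles. All terms are nonnegative, so

$$\frac{p\rho}{8|D|}NT^3\le C\,\mathbb E\sum_D\mathcal K_D(f)+Ct^2\varepsilon\,\mathbb E\sum_D\mathcal E_n^D(f).\tag{12}$$

It remains to bound the last sum. A jump of order at most $n$ changes at most $2n$ marked sites, so $\sum_D\mathcal E_n^D(f)\le2n\,\mathcal E(f)$. The spectral theorem gives $\mathcal E(f)\le\mathcal E(H)$. Finally, $\mathcal E(H)\le CNT^2$, because $x^2e^{-x/T}\le T^2$ for $x\ge0$.

Since $t^2\varepsilon\le C2^{|D|}e^{-b/2T}$, the last term in Eq. (12) is less than half of the left side for small $T_0$. Thus $\mathbb E\sum_D\mathcal K_D(f)$ is at least a positive constant times $NT^3$. Inserting this in Eq. (9) proves Eq. (4), with $L_0=6\ell$. ∎

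### D. Relaxation at a fixed time

We now prove the Corollary. The function $e_n(t)$ is a positive superposition of exponentials $e^{-\omega t}$ of total weight $c(T)$. The time average replaces each exponential by $(1+\omega t)^{-1}\ge e^{-\omega t}$. Hence $\bar e_n(t)-e_n(Kt)\ge0$ and

$$\int_0^\infty[\bar e_n(t)-e_n(Kt)]\frac{dt}t\le c(T)\int_0^\infty\Big(\frac1{1+x}-e^{-Kx}\Big)\frac{dx}x=(\gamma+\ln K)\,c(T).$$

The difference $\bar e_n(t)-e_n(Kt)$ can therefore exceed $\kappa T/2$ only on a set of the stated measure. Elsewhere in the window,

$$e_{n+1}(t)\le\bar e_{n+1}(t)\le\bar e_n(t)-\kappa T\le e_n(Kt)-\kappa T/2.$$

The left side of Eq. (6) is at most the mean entropy per site, and the entropy is at most the sum of the one-site entropies. The occupation of site $i$ is a Fermi function of $\phi_i$, whose entropy integrates over $\phi_i$ to $\pi^2T/3$. Bounding the density by $g_0$ gives Eq. (6). ∎

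## V. Discussion

Reference [6] observed faster relaxation with two-electron jumps in finite samples. Theorem 2 establishes such an effect uniformly in the sample size, at any disorder strength, and for jumps of every order. It supports the expectation of that work that three-electron jumps matter in large systems. It also shows that no truncation at a fixed number of electrons reproduces the low-temperature relaxation. The relative error at most temperatures stays bounded away from zero as $T\to0$.

The proof assumes nothing about the Coulomb gap, the decay of correlations or the existence of a glass phase. The response of the surroundings, which cluster estimates leave out, is controlled by the concavity of the free energy. Possible cancellations in the collective heat flow are excluded by varying one site energy.

The result has limits. It concerns a small temperature step from a grand-canonical equilibrium, and does not cover a deep quench from a random state. The site energies need a Gaussian component, however narrow. The kinetics uses prefactors independent of the site energies, as in Ref. [6], rather than the full denominators of Eq. (3). The shielded rings are rare, so the constants obtained are extremely small and are not estimates of the physical size of the effect.

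Finally, a ring jump transfers no dipole moment. The theorem therefore does not conflict with the conductivity simulations of Refs. [5,6]. Whether many-electron jumps change the dc conductivity at the lowest temperatures is not settled here.

## References

1. N. F. Mott, J. Non-Cryst. Solids **1**, 1 (1968).
2. B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, Berlin, 1984).
3. M. Pollak, J. Phys. C **14**, 2977 (1981).
4. K. Tenelsen and M. Schreiber, Phys. Rev. B **52**, 13287 (1995); A. Pérez-Garrido *et al.*, Phys. Rev. B **55**, R8630 (1997); A. M. Somoza, M. Ortuño and M. Pollak, Phys. Rev. B **73**, 045123 (2006).
5. D. N. Tsigankov and A. L. Efros, Phys. Rev. Lett. **88**, 176602 (2002).
6. J. Bergli, A. M. Somoza and M. Ortuño, arXiv:1105.3831 (2011); Ann. Phys. (Berlin) **18**, 877 (2009).
7. A. Díaz-Sánchez, A. Möbius, M. Ortuño, A. Neklioudov and M. Schreiber, Phys. Rev. B **62**, 8030 (2000).
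8. A. Möbius *et al.*, *Specific heat of the Coulomb glass*, arXiv:cond-mat/0111012.
9. A. L. Burin, B. I. Shklovskii, V. I. Kozub, Y. M. Galperin and V. Vinokur, Phys. Rev. B **74**, 075205 (2006).
10. C. M. Newman and D. L. Stein, Phys. Rev. E **60**, 5244 (1999).
11. P. Bhandari and V. Malik, arXiv:2606.02999 (2026).
12. *Perturbative approach to quantum tunneling and quantum interferences in spin clusters*, arXiv:1912.09689, Appendix B.
13. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
14. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
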